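\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divr}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{Endpoint regularity criteria for the Navier-Stokes equation involving the middle eigenvalue or one direction of the strain tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neustupa and Penel, and independently Miller, showed that a solution of the Navier-Stokes equation on $\R^3$ stays smooth while the positive part of the middle eigenvalue $\lambda_2$ of the strain $S$ lies in a scale-critical space $L^p_tL^q_x$ with $q>\frac32$. At the endpoint $q=\frac32$, this criterion and its one direction corollaries were known only for small norms. We prove two extensions. The first contains the middle eigenvalue criterion. It replaces the $L^q$ norm by the ground state energy of a Schr\"odinger operator whose potential is the signed eigenvalue, and it allows an additional, arbitrarily large part in $L^\infty_tL^{3/2}_x$ when some eigenvector of $S$ oscillates by a small angle at small scales. The second is the large data endpoint of the one direction criterion: near any singular point of a finite energy solution, and for every continuous unit vector field $v$ that is Lipschitz in space, each of $Sv$, $v\times\omega$ and $(v\cdot\nabla)u$ is unbounded in $L^{3/2}$. For constant $v$ this settles the open endpoint cases of the Chae-Choe and Kukavica-Ziane criteria. The endpoint for $\lambda_2^+$ with no directional hypothesis remains open.
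\end{abstract}

\section{Introduction}

The velocity $u$ and pressure $p$ of a viscous incompressible fluid filling $\R^3$ obey
\begin{equation}\label{NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0.
\end{equation}
Divergence free data $u^0\in\dot H^1$ generate a unique mild solution $u\in C([0,T_{max});\dot H^1)$. It is smooth for $t>0$, and its $\dot H^1$ norm is unbounded if $T_{max}<\infty$. The energy equality is too weak to exclude this, being supercritical for the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. One therefore asks which scale-invariant parts of the flow have to become large at a singularity.

Write $\omega=\nabla\times u$ for the vorticity and $S_{ij}=\frac12(\partial_iu_j+\partial_ju_i)$ for the strain. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $S$ and $|S|$ its Euclidean norm, and abbreviate $\|\cdot\|_{L^q(\R^3)}$ to $\|\cdot\|_q$. The enstrophy $E=\|S\|_2^2=\frac12\|u\|_{\dot H^1}^2$ satisfies \cite[Section 4]{Miller}
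\begin{equation}\label{enstrophy}
E'=-2\|\nabla S\|_2^2-4\int\det S,\qquad E'\le CE^3.
\end{equation}
The main theorem of \cite{Miller}, whose criterion had also been found by Neustupa and Penel \cite{NP1}, states that
\begin{equation}\label{old}
E(T)\le E(0)\exp\left(C_q\int_0^T\|\lambda_2^+\|_q^p\,dt\right),\qquad \frac2p+\frac3q=2,\quad \frac32<q\le\infty.
\end{equation}
For $q=\frac32$ it is shown there that blowup forces $\limsup_{t\to T_{max}}\|\lambda_2^+\|_{3/2}\ge M_*$, where $M_*=3(\pi/2)^{4/3}$ is the best constant in $M_*\|f\|_6^2\le\|\nabla f\|_2^2$.

Our extension of \eqref{old} uses two notions. For a real distribution $V$, let $\mu(V)$ be the least $\mu\in[0,\infty]$ such that
\begin{equation}
\int Vf^2\le\|\nabla f\|_2^2+\mu\|f\|_2^2\qquad\text{for all }f\in C_c^\infty(\R^3).
\end{equation}
For $\theta\in(0,1]$ and $r\in(0,\infty]$, call $S$ \emph{$\theta$-coherent at scale $r$} if for each ball of radius $r$ there is a unit vector $e$ with
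\begin{equation}\label{coherent}
|e\times Se|\le\theta|S|+r^{-2}\qquad\text{on that ball}.
\end{equation}
Thus $e$ is an approximate eigenvector where the strain is large, for any one of the three eigenvalues. Every strain field is $1$-coherent at scale $\infty$.

\begin{theorem}[Middle eigenvalue criterion with an endpoint part]\label{main}
For each $M\ge0$ there are constants $\theta\in(0,1]$ and $\kappa,C>0$, with $\theta=1$ when $M<M_*$, such that the following holds. Let $u\in C([0,T_{max});\dot H^1)$ be a mild solution of \eqref{NS}. Let $b(x,t)$ and $r(t)$ be measurable, and suppose that for almost every $t$ we have $\|b(t)\|_{3/2}\le M$ and $S(t)$ is $\theta$-coherent at scale $r(t)$. Then for all $T<T_{max}$,
\begin{equation}\label{new}
\|u(T)\|_{\dot H^1}^2\le\|u^0\|_{\dot H^1}^2\exp\left(\int_0^T\Big(\mu\big(\kappa(\lambda_2-b)(t)\big)+\frac{C}{r(t)^2}\Big)dt\right).
\end{equation}
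In particular, the integral diverges as $T\to T_{max}$ if $T_{max}<\infty$.
\end{theorem}

The choice $b=0$, $r=\infty$ gives \eqref{old}, because $\mu(\kappa\lambda_2)\le C_q\|\lambda_2^+\|_q^p$. Whenever $M<M_*$ there is no condition on eigenvectors, and we obtain the following.

\begin{corollary}[Criterion on the signed eigenvalue]\label{signed}
Let $0<s<2$, $3<m\le\infty$ and $\frac2l+\frac3m=1$. Suppose $T<\infty$, $T\le T_{max}$, and $\lambda_2\le a_0+a_1+\divr F+b$ on $\R^3\times(0,T)$, where
\[
a_0\in L^1_tL^\infty_x,\quad 0\le a_1\in L_t^{\frac2{2-s}}\dot B^{-s}_{\infty,\infty},\quad F\in L^l_tL^m_x,\quad \|b\|_{L^\infty_tL^{3/2}_x}<M_*.
\]
Then $T<T_{max}$.
\end{corollary}

For large $M$ we reach the endpoint with no smallness condition.

\begin{corollary}[Endpoint criterion with a continuous eigenvector]\label{large}
Suppose $T<\infty$, $T\le T_{max}$, and $\lambda_2^+\in L^\infty_tL^{3/2}_x+L^p_tL^q_x$ on $(0,T)$, with $p,q$ as in \eqref{old}. Suppose there are $\Lambda>0$, a modulus of continuity $\varpi$, and unit eigenvectors $n(x,t)$ of $S(x,t)$ such that
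\[
|n(x,t)\times n(y,t)|\le\varpi(|x-y|)\quad\text{whenever }|S(x,t)|,|S(y,t)|>\Lambda,\ 0<t<T.
\]
Then $T<T_{max}$.
\end{corollary}

The criterion \eqref{old} was extended to sum spaces, including a part smaller than $M_*$ in $L^\infty_tL^{3/2}_x$, by Miller \cite{MillerSum}, and to $\lambda_2^+\in L^2_t\dot B^{-1}_{\infty,\infty}$ by Guo and O \cite{GuoO}. Corollary \ref{signed} contains both. Through $F$ it also exploits cancellation between the positive and negative parts of $\lambda_2$, in a way familiar from the theory of Schr\"odinger operators \cite{MV}. Eigenvectors of the strain appear in the criteria of \cite{NP2}. The hypothesis on $n$ in Corollary \ref{large} is modeled on the conditions on the vorticity direction in \cite{CF,GM}. Giga and Miura \cite{GM} also allow any modulus of continuity, but they assume a Type I bound on the whole velocity.

Since $|\lambda_2|\le|Sv|$ for every unit vector $v$, the bound \eqref{old} also yields a criterion on $Sv\in L^p_tL^q_x$ for $q>\frac32$ \cite[Theorems 1.2 and 1.3]{Miller}. Our second theorem, which takes most of the work, is its endpoint. Call $x_0$ a \emph{singular point} if $u$ is unbounded in $B_\rho(x_0)\times(T_{max}-\rho^2,T_{max})$ for all small $\rho$, and write $\partial_v=v\cdot\nabla$.

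\begin{theorem}[One direction criterion at the endpoint]\label{onedir}
Let $u$ be a mild solution of \eqref{NS} with $u^0\in H^1$ and $T_{max}<\infty$, and let $\Omega$ be an open set containing a singular point. Let $v$ be a continuous unit vector field on $\Omega\times[0,T_{max}]$ that is Lipschitz in $x$, uniformly in $t$. Then
\begin{equation}
\limsup_{t\to T_{max}}\|S(t)v(t)\|_{L^{3/2}(\Omega)}=\infty,
\end{equation}
and the same is true with $v\times\omega$ or $\partial_vu$ in place of $Sv$. In particular, none of
\[
\partial_3u+\nabla u_3,\qquad(\omega_1,\omega_2),\qquad\partial_3u
\]
belongs to $L^\infty(0,T_{max};L^{3/2}(\R^3))$.
\end{theorem}

For the full gradient, unboundedness in $L^{3/2}$ follows from the theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. Chae and Choe \cite{CC} proved the critical criterion on two vorticity components for $\frac32<q<\infty$, and variable directions were treated in \cite{MillerVort,SkalakVort}. The criterion on $\partial_3u$ is due to Kukavica and Ziane \cite{KZ} for $\frac94\le q\le3$; later work, including \cite{Skalak,CFZ}, widened the range to $\frac32<q\le6$. Both endpoints $q=\frac32$ are listed as open in the survey \cite{Survey}, and we know of no later solution. The recent one component criteria \cite{LYZ,GXZ} also require a finite time exponent.

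The difficulty is that a bound on $\partial_3u$ controls no critical norm of $u$, so rescaled solutions have no evident compactness. We recover a critical bound from the dynamics. We follow the kinetic energy in thin slabs, with a horizontal weight that decays like $|x|^{-1/\sigma}$, up to the first time this energy equals $\sigma^2$. If such a time exists for all large $\sigma$, a limit produces a nonzero ancient Euler flow in two variables whose time-averaged enstrophy vanishes. This is impossible. Energy estimates with a weight concentrated on slabs were used by Chae and Wolf \cite{CW}, and Euler limits of Type II singularities were studied by Seregin \cite{Seregin}. Once the critical bound is known we follow \cite{ESS}, and we localize as in \cite{NP1}.

Section 2 contains two inequalities for strain fields, from which Section 3 deduces Theorem \ref{main} and its corollaries. Section 4 studies the slab energy, Section 5 derives the critical bound, and Section 6 proves Theorem \ref{onedir}.

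\begin{remark}
Miller conjectured that blowup always forces $\limsup_{t\to T_{max}}\|\lambda_2^+\|_{3/2}=\infty$ \cite{Miller,MillerSum}. We do not prove this in full: both of our large data endpoint results use directional information. Section 7 shows where the proofs need it.
\end{remark}

\section{Two inequalities for the strain tensor}

We first write the determinant as $\lambda_2$ times the square of an $H^1$ function.

\begin{lemma}[Factoring the determinant]\label{factor}
Let $S\in H^1(\R^3)$ be symmetric and trace free, and let $g=(|S|^2-2\lambda_2^2)^{1/2}$. Then $-4\det S=2\lambda_2g^2$, $g\le|S|$, and $|\nabla g|^2\le\frac76|\nabla S|^2$ almost everywhere.
\end{lemma}

\begin{proof}
From $\lambda_1+\lambda_3=-\lambda_2$ we get $g^2=-2\lambda_1\lambda_3$, which gives the identity. Regard $g$ as a function on the convex sector $\lambda_1\le\lambda_2\le\lambda_3$ of the plane $\sum\lambda_i=0$. On this sector $6\lambda_2^2\le|\lambda|^2$, so $g^2\ge4\lambda_2^2$. The gradient within the plane satisfies
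\[
g^2|\nabla_\lambda g|^2=|\lambda|^2-4\lambda_2^2+\tfrac83\lambda_2^2=g^2+\tfrac23\lambda_2^2\le\tfrac76g^2.
\]
The ordered eigenvalues are a $1$-Lipschitz function of a symmetric matrix, by the Hoffman-Wielandt inequality, and the claim follows.
\end{proof}

Next we show that a coherent strain field is far from extremal in the Sobolev inequality.

\begin{proposition}[Improved Sobolev inequality]\label{sobolev}
For each $\epsilon>0$ there are $\theta\in(0,1]$ and $C$ such that, if $S\in H^1(\R^3)$ is the strain of a divergence free $u\in\dot H^1$ and is $\theta$-coherent at scale $r$, then
\begin{equation}
\|S\|_6^2\le\epsilon\|\nabla S\|_2^2+C\left(r^{-2}\|S\|_2^2+r^{-3}\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $P_N$ be the Littlewood-Paley projections, with radial symbols $\varphi(\xi/N)$. We claim that for each $\delta>0$, if $\theta$ is small enough in terms of $\delta$, then
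\begin{equation}\label{besov}
N^{-1/2}|P_NS(x)|\le Y:=\delta\|\nabla S\|_2+C_\delta\left(r^{-1}\|S\|_2+r^{-3/2}\right)
\end{equation}
for all $N$ and $x$. The refined Sobolev inequality \cite{GMO} then gives
\[
\|S\|_6\le C\|\nabla S\|_2^{1/3}\Big(\sup_NN^{-1/2}\|P_NS\|_\infty\Big)^{2/3}\le C\delta^{-1/3}Y,
\]
which proves the proposition when $\delta$ is small.

Both \eqref{coherent} and \eqref{besov} are invariant under $S\mapsto\lambda^2S(\lambda\,\cdot)$, $r\mapsto r/\lambda$, so take $N=1$ and $x=0$. Let $L\ge1$ be a constant to be fixed. If $r\le L$, then $|P_1S(0)|\le C\|S\|_2\le CLr^{-1}\|S\|_2$.

If $r>L$, rotate so that \eqref{coherent} holds on $B_L$ with $e=e_3$. Put $z=(S_{13},S_{23})$, so that $|z|=|e_3\times Se_3|$. With $\xi_h=(\xi_1,\xi_2)$ and $u_h=(u_1,u_2)$, incompressibility gives
\[
2\hat z=i(\xi_3\hat u_h+\xi_h\hat u_3),\qquad 2\xi_h\cdot\hat z=i(|\xi_h|^2-\xi_3^2)\hat u_3.
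\]
Hence, off the null set $\mathcal N=\{\xi_3(|\xi_h|^2-\xi_3^2)=0\}$, $\hat S$ is a linear function of $\hat z$ with smooth coefficients. Choose a smooth $0\le\vartheta\le1$ equal to $1$ near $\mathcal N\cap\operatorname{supp}\varphi$. If its support has small enough measure, the Cauchy-Schwarz inequality gives $|\vartheta(D)P_1S(0)|\le\frac\delta2\|\nabla S\|_2$. The remainder is $(1-\vartheta(D))P_1S=k*z$, where $k$ is a Schwartz kernel depending only on $\delta$. By \eqref{coherent},
\[
|k*z(0)|\le\left(\theta\|k\|_{6/5}+\|k\|_{L^{6/5}(|y|>L)}\right)\|S\|_6+\|k\|_1r^{-2}.
\]
For $\theta$ small and $L$ large the first term is at most $\frac\delta2\|\nabla S\|_2$. Since $r^{-2}\le r^{-3/2}$, this proves \eqref{besov}.
\end{proof}

\section{Regularity criteria for the middle eigenvalue}

\begin{proof}[Proof of Theorem \ref{main}]
There is $\gamma<1$, depending only on $M$, such that
\[
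M\|S\|_6^2\le\gamma\|\nabla S\|_2^2+C(r^{-2}E+r^{-3}).
\]
For $M<M_*$ this is the sharp Sobolev inequality, with $\gamma=M/M_*$ and $\theta=1$. Otherwise take $\gamma=\frac12$, with $\theta$ from Proposition \ref{sobolev}. Fix $\kappa\ge2$ with $\frac7{6\kappa}\le1-\gamma$, and write $\mu=\mu(\kappa(\lambda_2-b))$. As $\lambda_2-b\in L^2+L^{3/2}$, the inequality defining $\mu$ extends to $f\in H^1$. By \eqref{enstrophy} and Lemma \ref{factor},
\begin{align*}
E'&=-2\|\nabla S\|_2^2+2\int(\lambda_2-b)g^2+2\int bg^2\\
&\le-2\|\nabla S\|_2^2+\frac2\kappa\Big(\frac76\|\nabla S\|_2^2+\mu E\Big)+2M\|S\|_6^2\\
&\le\mu E+C(r^{-2}E+r^{-3}).
\end{align*}
When $E\ge1/r$ we have $r^{-3}\le r^{-2}E$. When $E<1/r$ we use $E'\le CE^3\le Cr^{-2}E$ instead. In both cases $E'\le(\mu+Cr^{-2})E$, and Gr\"onwall's inequality gives \eqref{new}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{signed}]
Apply Theorem \ref{main} with $\theta=1$ and $r=\infty$. The functional $\mu$ is monotone and convex, so it suffices to show
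\begin{equation}\label{mubounds}
\mu(a_0)\le\|a_0\|_\infty,\qquad\mu(a_1)\le C\|a_1\|_{\dot B^{-s}_{\infty,\infty}}^{2/(2-s)},\qquad\mu(\divr F)\le C\|F\|_m^l.
\end{equation}
The first bound is clear. For the second, use the equivalent norm $A=\sup_{\tau>0}\tau^{s/2}\|e^{\tau\Delta}a_1\|_\infty$. For $\nu>0$,
\[
\|(\nu-\Delta)^{-1}a_1\|_\infty\le A\int_0^\infty e^{-\nu\tau}\tau^{-s/2}d\tau=C_sA\nu^{s/2-1}.
\]
Choose $\nu$ so that the right side is $1$. Schur's test with the function $a_1^{1/2}$ shows that $a_1^{1/2}(\nu-\Delta)^{-1}a_1^{1/2}$ has norm at most $1$ on $L^2$. Equivalently, $\int a_1f^2\le\|\nabla f\|_2^2+\nu\|f\|_2^2$. The third bound follows from Young's inequality and
\[
\int(\divr F)f^2=-2\int fF\cdot\nabla f\le C\|F\|_m\|f\|_2^{1-3/m}\|\nabla f\|_2^{1+3/m}.\qedhere
\]
\end{proof}

Since $L^q\subset\dot B^{-3/q}_{\infty,\infty}$, \eqref{mubounds} includes $\mu(a)\le C_q\|a\|_q^p$ for the exponents in \eqref{old}.

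\begin{proof}[Proof of Corollary \ref{large}]
Write $\lambda_2^+=a+b$ with $a\in L^p_tL^q_x$ and $\|b(t)\|_{3/2}\le M$. Then $\mu(\kappa(\lambda_2-b))\le C\|a\|_q^p$ is integrable. Fix $r>0$ with $r^{-2}\ge\Lambda$ and $3\varpi(2r)\le\theta(M)$. We check that $S(t)$ is $\theta$-coherent at scale $r$.

At points where $|S|\le\Lambda$, \eqref{coherent} holds for every $e$. If a ball of radius $r$ contains a point $y$ with $|S(y)|>\Lambda$, take $e=n(y)$. At any other such point $x$ of the ball, $e=\pm n(x)+h$ with $|h|\le\sqrt2\,\varpi(2r)$. If $\lambda$ is the eigenvalue belonging to $n(x)$, then $|e\times Se|\le|(S-\lambda)h|\le2|S||h|\le\theta|S|$. Theorem \ref{main} now applies.
\end{proof}

\section{Evolution of the energy in a slab}

We turn to Theorem \ref{onedir}. Section 6 will reduce it to the following setting.

\begin{definition}[Admissible flows]\label{admissible}
A smooth divergence free field $u$ on $\R^3\times[t_0,T)$, supported in a fixed ball, is admissible if:
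\begin{enumerate}
\item $\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f$, where $p=\partial_i\partial_j(-\Delta)^{-1}(u_iu_j)$ and $\sup_t(\|u\|_2+\|f\|_{H^2})<\infty$;
\item there is a uniformly continuous field $v=(v_1,v_2,1)$ on $\R^3\times[t_0,T]$ with $|v|\le2$ and $\sup_t(\|\nabla v\|_\infty+\|\partial_vu\|_{3/2})<\infty$.
\end{enumerate}
\end{definition}

In Sections 4 and 5, $u$ is admissible. Constants $c,C>0$ may depend on this flow, but not on $\sigma,x_0,R,t$ below. Let $\jp x=(1+|x|^2)^{1/2}$. For $\sigma\ge4$ put
\[
\alpha=\frac1\sigma,\qquad\chi(x_3)=\jp{x_3}^{-2},\qquad\psi(x)=\jp x^{-\alpha},\qquad\Psi=\chi\psi,\qquad w=\Psi^{1/2}.
\]
Then $|\nabla\Psi|+|\Delta\Psi|\le C\Psi$, and
\begin{equation}\label{peetre}
\psi(x)\le C\psi(y)\jp{x-y}^\alpha,\qquad w(x)\le Cw(y)\jp{x-y}^{1+\alpha/2}.
\end{equation}
The slab energy and its dissipation are the scale-invariant quantities
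\begin{align*}
H(x_0,R,t)&=\frac1R\int\Psi\Big(\frac{x-x_0}R\Big)|u(x,t)|^2dx,\\
D(x_0,R,t)&=R\int\Psi\Big(\frac{x-x_0}R\Big)|\nabla u(x,t)|^2dx.
\end{align*}
By \emph{rescaling about $(x_0,R,t_1)$} we mean replacing $u$ by $Ru(x_0+Rx,t_1+R^2t)$ and $v$ by $v(x_0+Rx,t_1+R^2t)$. After rescaling,
\begin{equation}\label{rescaled}
\|\partial_vu\|_{3/2}\le C,\qquad\|\nabla v\|_\infty\le CR,\qquad\|u\|_2^2\le C/R,\qquad\|f\|_2\le CR^{3/2}.
\end{equation}

Write $p=K*(u\otimes u)$, and use a smooth cutoff to split $K=K^{near}+K^{far}$. Here $K^{near}$ is compactly supported in the open unit ball, and $|\nabla^jK^{far}|\le C_j\jp x^{-3-j}$. For a unit cube $Q$ and $1<q<\infty$,
\begin{equation}\label{CZ}
\begin{split}
\|K^{near}*F\|_{L^q(Q)}&\le C_q\|F\|_{L^q(3Q)},\\
\|[\partial_v,K^{near}*]F\|_{L^q(Q)}&\le C_q\|\nabla v\|_\infty\|F\|_{L^q(3Q)}.
\end{split}
\end{equation}
Indeed, the left sides depend only on the values of $F$ in $3Q$. For the full kernel $K$, the bounds on $L^q(\R^3)$ are the Calder\'on-Zygmund theorem and Calder\'on's commutator theorem \cite{Calderon}. The operator $K^{far}*$ has a bounded kernel, and the kernel of $[\partial_v,K^{far}*]$ is
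\begin{equation}\label{farcomm}
(v(x)-v(y))\cdot\nabla K^{far}(x-y)+K^{far}(x-y)\divr v(y),
\end{equation}
which is at most $C\|\nabla v\|_\infty\jp{x-y}^{-3}$ in size.

For a general flow of amplitude $\sigma$ the energy flux is cubic in $\sigma$. The next proposition shows that for an admissible flow it is only quadratic.

\begin{proposition}[Growth in time]\label{time}
Suppose $R\le\alpha$ and $H(x,R,t)\le\sigma^2$ for all $x\in\R^3$. Then at every $(x_0,R,t)$,
\begin{equation}\label{dt}
R^2\partial_tH+D\le C\sigma^2.
\end{equation}
\end{proposition}

\begin{proof}
Rescale about $(x_0,R,t)$ and put $X=\sigma^2+D$. Call a term \emph{acceptable} if it is $O(\sigma^{1/2}X^{3/4})$. This includes $\sigma^{2-2\beta}X^\beta$ for $0\le\beta\le\frac34$. By Young's inequality, it suffices to show that the right side of
\[
\partial_tH+2D=\int|u|^2\Delta\Psi+2\int\Psi u\cdot f+\int(|u|^2+2p)\,u\cdot\nabla\Psi
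\]
is acceptable. The first two terms are $O(\sigma^2)$. For the third, since $v_3=1$,
\begin{equation}\label{Z}
\nabla\Psi=\divr(\Psi v)e_3+Z,\qquad|Z|\le C(\alpha\jp x^{-1}+R)\Psi\le C\alpha\Psi,
\end{equation}
where $Z=\chi\nabla\psi-(\chi\partial_v\psi+\Psi\divr v)e_3$. We also write
\[
|u|^2+2p=B(u,u)+2p^{far},\qquad B(g,h)=g\cdot h+2K^{near}*(g\otimes h),
\]
with $p^{far}=K^{far}*(u\otimes u)$. The hypothesis, used at other centers, gives
\begin{equation}\label{slab}
\int_{|x_3-a|\le1}\psi|u|^2\le C\sigma^2,\qquad\|u\|_{L^2(9Q)}\le C\sigma
\end{equation}
for all $a\in\R$ and all unit cubes $Q$. By Sobolev's inequality,
\begin{equation}\label{wu}
\|wu\|_2\le\sigma,\qquad\|wu\|_{H^1}\le CX^{1/2},\qquad\|wu\|_3\le C\sigma^{1/2}X^{1/4}.
\end{equation}

\emph{Step 1: averaging along $v$.} Let $\phi^s$ be the flow of $v$ with time frozen, and set
\[
\bar u=\int_0^1u\circ\phi^s\,ds,\qquad u'=u-\bar u.
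\]
Both $|u'|$ and $|\partial_v\bar u|$ are at most $\int_0^1|\partial_vu|\circ\phi^s\,ds$. Tile $\R^3$ by unit cubes $Q$, let $\Psi_Q=\sup_Q\Psi\le1$, and put
\[
a_Q=\|u\|_{L^2(9Q)},\qquad d_Q=\|u\|_{H^1(9Q)},\qquad m_Q=\|\partial_vu\|_{L^{3/2}(9Q)}.
\]
Then $\sum\Psi_Qa_Q^2\le C\sigma^2$, $\sum\Psi_Qd_Q^2\le CX$ and $\sum m_Q^{3/2}\le C$.

Let $\Sigma$ be a horizontal slice of $3Q$. The map $\phi^s$ raises $x_3$ by exactly $s$, so $(x,s)\mapsto\phi^s(x)$ is a uniformly bi-Lipschitz map of $\Sigma\times[0,1]$ into $9Q$. Therefore
\[
\|\bar u\|_{L^2(\Sigma)}\le Ca_Q,\quad\|\bar u\|_{H^1(\Sigma)}\le Cd_Q,\quad\|u'\|_{L^{3/2}(\Sigma)}+\|\partial_v\bar u\|_{L^{3/2}(\Sigma)}\le Cm_Q.
\]
On the square $\Sigma$ we have the two dimensional Gagliardo-Nirenberg inequalities
\begin{gather*}
\|g\|_{L^6}^2\le C\|g\|_{L^2}^{2/3}\|g\|_{H^1}^{4/3},\qquad\|g\|_{L^3}^3\le C\|g\|_{L^{3/2}}^{3/2}\|g\|_{H^1}^{3/2},\\
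\|g\|_{L^3}^3\le C\|g\|_{L^2}^2\|g\|_{H^1}.
\end{gather*}
Integrate these in $x_3$, using $\|u'\|_{H^1(3Q)}\le Cd_Q$ in the second, and sum over $Q$:
\begin{align*}
J_1&:=\sum\Psi_Qm_Q\|\bar u\|_{L^6(3Q)}^2\le C\sum\Psi_Qa_Q^{2/3}d_Q^{4/3}\le C\sigma^{2/3}X^{2/3},\\
J_2&:=\sum\Psi_Q\|u'\|_{L^3(3Q)}^3\le C\sum m_Q^{3/2}(\Psi_Qd_Q^2)^{3/4}\le CX^{3/4},\\
J_3&:=\alpha\sum\Psi_Q\|\bar u\|_{L^3(3Q)}^3\le C\alpha\sigma\sum\Psi_Qa_Qd_Q\le C\sigma X^{1/2}.
\end{align*}
All three sums are acceptable.

\emph{Step 2: the local flux.} By \eqref{CZ} and \eqref{Z}, $|\int B(u,u)\,u\cdot Z|\le C(J_2+J_3)$. In $\int B(u,u)u_3\divr(\Psi v)$, expand each factor as $\bar u+u'$, and note that $|\divr(\Psi v)|\le C\Psi$. By \eqref{CZ}, the terms with one, two and three factors $u'$ contribute on $Q$ at most $C\Psi_Q$ times, respectively,
\[
\|u'\|_{L^{3/2}}\|\bar u\|_{L^6}^2,\qquad\|u'\|_{L^{12/5}}^2\|\bar u\|_{L^6},\qquad\|u'\|_{L^3}^3,
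\]
with norms taken on $3Q$. Since $\|u'\|_{L^{12/5}}^2\le\|u'\|_{L^{3/2}}^{1/2}\|u'\|_{L^3}^{3/2}$, the middle quantity is at most the geometric mean of the other two. These terms therefore total at most $C(J_1+J_2)$. The term with no factor $u'$ equals, after integrating by parts,
\[
-\int\Psi\Big(B(\bar u,\bar u)\,\partial_v\bar u_3+2B(\bar u,\partial_v\bar u)\,\bar u_3+2\bar u_3\,[\partial_v,K^{near}*](\bar u\otimes\bar u)\Big).
\]
By \eqref{CZ} with $q=3,\frac65,\frac32$, and because $\|\nabla v\|_\infty\le C\alpha$, this is $O(J_1+J_3)$.

\emph{Step 3: the far pressure.} Let $G=\jp\cdot^{-3}*|u|^2$. By \eqref{farcomm},
\[
|p^{far}|\le CG,\qquad|\partial_vp^{far}|\le C\jp\cdot^{-3}*(|u||\partial_vu|)+CRG.
\]
For $m=2,3$, Minkowski's inequality, \eqref{peetre} and \eqref{slab} give
\[
\|(\psi G)(\cdot,x_3)\|_{L^m(\R^2)}\le C\int\jp{x_3-y_3}^{-3+\alpha+2/m}\psi(y)|u(y)|^2dy\le C\sigma^2.
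\]
Hence $\|\chi^{1/2}\psi G\|_2+\|\Psi G\|_3\le C\sigma^2$. Also $R\|G\|_2\le CR\|u\|_2^2\le C$. As $w\jp x^{-1}\le\chi^{1/2}\psi$, we get
\[
\Big|\int p^{far}u\cdot Z\Big|\le C\|wu\|_2\left(\alpha\|\chi^{1/2}\psi G\|_2+R\|G\|_2\right)\le C\sigma^2.
\]
Next, \eqref{peetre} and Young's convolution inequality give
\[
\big\|w\big(\jp\cdot^{-3}*(|u||\partial_vu|)\big)\big\|_2\le C\|\jp\cdot^{-2+\alpha/2}\|_2\|wu\|_3\|\partial_vu\|_{3/2}\le C\|wu\|_3.
\]
Integrating by parts once more,
\begin{align*}
\Big|\int p^{far}u_3\divr(\Psi v)\Big|&\le C\|\Psi G\|_3\|\partial_vu\|_{3/2}+\|wu\|_2\|w\,\partial_vp^{far}\|_2\\
&\le C\sigma^2+C\sigma^{3/2}X^{1/4}.
\end{align*}
Every term is now known to be acceptable.
\end{proof}

\begin{proposition}[Change of scale]\label{scale}
Suppose $H(x_0,R,t)\le\sigma^2$. With $u$ on the right side rescaled about $(x_0,R,t)$,
\begin{equation}\label{dR}
|R\partial_RH-\alpha H|\le C\left(1+\|wu\|_3+\alpha\int\frac{\jp{x_3}}{\jp x}\Psi|u|^2\right).
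\end{equation}
In particular,
\begin{equation}\label{dR2}
|R\partial_RH|\le C\sigma^{1/2}(\sigma^2+D)^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
We have $R\partial_RH=-\int(\Psi+x\cdot\nabla\Psi)|u|^2$ and
\[
\Psi+x\cdot\nabla\Psi=\divr(x_3\Psi v)-x_3\Psi\divr v+\chi\,(x-x_3v)\cdot\nabla\psi.
\]
Since $\nabla\psi=-\alpha\psi\,x\jp x^{-2}$, it follows that
\[
R\partial_RH-\alpha H=2\int x_3\Psi\,u\cdot\partial_vu+\int x_3\Psi|u|^2\divr v-\alpha\int\frac{1+x_3\,v\cdot x}{1+|x|^2}\Psi|u|^2.
\]
Now \eqref{dR} follows from $|x_3|\Psi\le w\le1$ and \eqref{rescaled}, and \eqref{dR2} follows from \eqref{wu}.
\end{proof}

\section{A scale-critical bound on the local energy}

We need a compactness lemma and a Liouville theorem, each valid with or without viscosity. Consider divergence free distributional solutions of
\begin{equation}\label{NSnu}
\partial_tU-\nu\Delta U+\divr(U\otimes U)+\nabla P=f,\qquad P=K*(U\otimes U),
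\end{equation}
which are weakly continuous in time with values in $L^2_{loc}$ and satisfy
\begin{equation}\label{morrey}
\int_{B_\rho(x)}|U(t)|^2\le A\rho\qquad\text{for all }x,\rho,t.
\end{equation}
By \eqref{morrey}, the region $|x-y|>L$ contributes at most $CA/L^2$ to $P(x)$. So the formula for $P$ makes sense, and it commutes with translations, rotations and scaling.

\begin{lemma}[Compactness]\label{compact}
Let $U_n$ be such solutions on $\R^3\times[-T_n,0]$, with the same $A$, where $T_n\to\infty$, $\nu_n\to\nu\ge0$, and $f_n\to0$ in $L^\infty_tL^2_x$. Suppose that $\nabla U_n$ is bounded in $L^2$ on each compact subset of $\R^3\times(-\infty,0]$. Then a subsequence converges to such a solution $U$ on $\R^3\times(-\infty,0]$ with $f=0$. On compact sets, $U_n\to U$ in $L^3$, $P_n\to P$ in $L^{3/2}$, $\nabla U_n\rightharpoonup\nabla U$ in $L^2$, and $U_n(t)\rightharpoonup U(t)$ in $L^2$ for every $t\le0$.
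\end{lemma}

\begin{proof}
Locally, $U_n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^{10/3}_{t,x}$, and $\partial_tU_n$ is bounded in $L^\infty_tH^{-3}_x$. The Aubin-Lions and Arzel\`a-Ascoli theorems give the convergence of $U_n$. The near pressures converge by \eqref{CZ}, and the far pressures converge by the uniform tail bound above.
\end{proof}

\begin{lemma}[Ancient flows in two variables]\label{liouville}
Let $V$ be such a solution on $\R^3\times(-\infty,0]$ with $\nu\ge0$ and $f=0$. Suppose that $\partial_eV=0$ for a constant vector $e\ne0$, and that
\[
\int_{-\tau}^0\|\nabla V(t)\|_{L^2(e^\perp)}^2dt=o(\tau)\qquad\text{as }\tau\to\infty.
\]
Then $V(t)=0$ for all $t\le0$.
\end{lemma}

\begin{proof}
Rotate so that $e$ is vertical. Then $V$ and $P$ are functions on $\R^2$, and \eqref{morrey} gives $V\in L^\infty_tL^2(\R^2)$. The scalar $\zeta=\partial_1V_2-\partial_2V_1$ solves $\partial_t\zeta+\divr(V_h\zeta)=\nu\Delta\zeta$, where $V_h=(V_1,V_2)$. Its spatial mollifications satisfy
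\[
\partial_t\zeta_\epsilon+V_h\cdot\nabla\zeta_\epsilon-\nu\Delta\zeta_\epsilon=r_\epsilon.
\]
Both $\nabla V_h$ and $\zeta$ lie in $L^2(\R^2\times(-\tau,0))$, so the DiPerna-Lions commutator lemma \cite[Lemma II.1]{DL} shows that $r_\epsilon\to0$ in $L^1(\R^2\times(-\tau,0))$.

The function $\beta(s)=\sqrt{1+s^2}-1$ is convex, with $|\beta'|\le1$ and $0\le\beta\le s^2$. Thus $\frac d{dt}\int\beta(\zeta_\epsilon)\le\|r_\epsilon\|_{L^1}$. In the limit, for almost all $t'<t$,
\[
\int\beta(\zeta(t))\le\int\beta(\zeta(t'))\le\|\zeta(t')\|_{L^2(\R^2)}^2.
\]
Averaging over $t'\in(-\tau,t)$ and letting $\tau\to\infty$ gives $\zeta=0$. So $V_h$ is harmonic and square integrable, hence zero. Now $\partial_tV_3=\nu\Delta V_3$, so $\|\nabla V_3\|_{L^2(\R^2)}$ is nonincreasing, and the same averaging gives $V_3=0$. Weak continuity extends the conclusion to every $t\le0$.
\end{proof}

Since $u$ has fixed compact support and $\divr v$ is bounded, an admissible flow also satisfies
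\begin{equation}\label{divform}
\sup_t\|\partial_j(v_ju)\|_{3/2}\le C.
\end{equation}
This form of the hypothesis is invariant under rescaling and passes to weak limits. We write $\mathcal Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t)$.

\begin{theorem}[Critical energy bound]\label{typeI}
If $u$ is admissible, there is $\sigma$ such that $H(x_0,R,t)<\sigma^2$ for all $x_0\in\R^3$, $R>0$ and $t\in[t_0,T)$. Consequently there is $A$ such that $u$ satisfies \eqref{morrey} and
\begin{equation}\label{dissipation}
\iint_{\mathcal Q_\rho(x,T)}|\nabla u|^2\le A\rho
\end{equation}
for all $x$ and all $\rho\le\min(1/\sigma,\sqrt{T-t_0})$.
\end{theorem}

\begin{proof}
The consequences follow from $\Psi\ge c$ on $B_1$ and from integrating \eqref{dt} in time. Suppose that the first assertion fails for every $\sigma$.

\emph{Step 1: the first time.} Fix $\sigma$ and a compact subinterval of $[t_0,T)$. Uniformly on this subinterval, $H$ tends to zero as $(x_0,\log R)$ leaves compact sets. For large $R$ we use $H\le C/R$. For small $R$, splitting the integral at $|x-x_0|=\sqrt R$ gives $H=O(R^{1/2}+R^{\alpha/2})$. For the remaining $R$ and large $|x_0|$ we use the compact support of $u$. Moreover,
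\[
H(x_0,R,t)\le\pi\sup_{x_3}\|u(\cdot,x_3,t)\|_{L^2(\R^2)}^2,
\]
and this bound does not depend on $\sigma$. For large $\sigma$ there is therefore a first time $t_\sigma>t_0$ at which $H$ takes the value $\sigma^2$, say at $(x_\sigma,R_\sigma)$. Furthermore $t_\sigma\to T$ and $R_\sigma\le C\sigma^{-2}$.

Rescale about $(x_\sigma,R_\sigma,t_\sigma)$, and write $H(\rho,t)$ and $D(\rho,t)$ for the rescaled quantities centered at the origin. For any fixed $L\ge1$ and large $\sigma$ we have $LR_\sigma\le\alpha$, so Propositions \ref{time} and \ref{scale} apply for $\rho\le L$ and $t\le0$. At $(\rho,t)=(1,0)$,
\begin{equation}\label{record}
H=\sigma^2,\qquad\partial_\rho H=0,\qquad\partial_tH\ge0,\qquad D\le C\sigma^2,
\end{equation}
where the last bound comes from \eqref{dt}. Define
\[
U_\sigma(x,s)=\sigma^{-1}u(x,s/\sigma).
\]
This field solves \eqref{NSnu} with $\nu=1/\sigma$ and a force tending to zero, on time intervals that exhaust $(-\infty,0]$. It satisfies \eqref{morrey} uniformly in $\sigma$, since $H\le\sigma^2$ at all centers and scales up to time $t_\sigma$.

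\emph{Step 2: the dissipation is small on average.} For $1\le\rho\le L$ we have $\Psi(x/\rho)\le L^3\Psi(x)$, so $D(\rho,0)\le C_L\sigma^2$. Then \eqref{dR2} gives $H(L,0)\ge\sigma^2-C_L\sigma$. On the other hand, $H(L,-\tau/\sigma)\le\sigma^2$. Integrate \eqref{dt} at scale $L$ over $-\tau/\sigma<t<0$ and divide by $\sigma L^2$. For fixed $L,\tau$ and large $\sigma$ we obtain
\begin{equation}\label{average}
\int_{-\tau}^0\frac1L\int\Psi(x/L)|\nabla U_\sigma|^2\,dx\,ds\le C_L+\frac{C\tau}{L^2}.
\end{equation}
Here $C_L$ does not depend on $\tau$, and $C$ depends on neither $L$ nor $\tau$.

\emph{Step 3: concentration.} Put $g=wU_\sigma(\cdot,0)$ and $\eta=\sup_Q\|g\|_{L^2(Q)}$, with the supremum over the unit cubes of a tiling. By \eqref{record}, $\|g\|_2=1$ and $\|g\|_{H^1}\le C$. Summing $\|g\|_{L^3(Q)}^3\le C\|g\|_{L^2(Q)}\|g\|_{H^1(Q)}^2$ gives $\|g\|_3^3\le C\eta$. Insert \eqref{record} into \eqref{dR} and divide by $\alpha H=\sigma$:
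\[
1\le\frac C\sigma+C\eta^{1/3}+C\int\frac{\jp{x_3}}{\jp x}|g|^2.
\]
Let $\ell\ge1$. In the last integral, the region $|x_3|>\ell$ contributes at most $C/\ell$, by \eqref{slab} and the decay of $\chi$. The region $|x_3|\le\ell$, $|x|>\ell^2$ also contributes at most $C/\ell$. The ball $|x|\le\ell^2$ contributes at most $C\ell^6\eta^2$. Fixing $\ell$ large, we find that $\eta\ge c$ for all large $\sigma$.

Choose a cube $Q$, with center $y_\sigma$, such that $\|g\|_{L^2(Q)}\ge c$. Since $\|U_\sigma(0)\|_{L^2(Q)}\le C$, we must have $\Psi(y_\sigma)\ge c$. Thus the third coordinate of $y_\sigma$ is bounded and $\psi(y_\sigma)\ge c$. With \eqref{peetre} this gives
\begin{equation}\label{shift}
\Psi\Big(\frac{y_\sigma+x}L\Big)\ge c\,\chi(x_3/L)\jp x^{-1/\sigma}\qquad\text{for all }L\ge1.
\end{equation}

\emph{Step 4: the Euler limit.} By \eqref{average} and \eqref{shift} with $L=1$, Lemma \ref{compact} applies to the fields $U_\sigma(y_\sigma+\cdot,\cdot)$. Let $V$ be a limit as $\sigma\to\infty$; it has $\nu=0$. At time zero, on the unit cube centered at the origin, these fields are bounded in $H^1$ and bounded below in $L^2$. Hence $V(0)\ne0$ by Rellich's theorem.

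By uniform continuity, the correspondingly rescaled and translated fields $v$ converge locally uniformly, along a subsequence, to a constant vector $e$ with third component $1$. The bound \eqref{divform} becomes $\|\partial_j(v_jU_\sigma)\|_{3/2}\le C/\sigma$, so $\partial_eV=0$. The integral of $|\nabla V|^2$ over a horizontal plane is therefore independent of the height, and it equals $|e|\,\|\nabla V\|_{L^2(e^\perp)}^2$. Also $L^{-1}\int\chi(x_3/L)\,dx_3=\pi$. By lower semicontinuity, \eqref{average} and \eqref{shift} give
\[
\int_{-\tau}^0\|\nabla V\|_{L^2(e^\perp)}^2\,ds\le C_L+\frac{C\tau}{L^2}\qquad\text{for all }L\ge1,\ \tau>0.
\]
Since $L$ is arbitrary, the left side is $o(\tau)$. Lemma \ref{liouville} gives $V(0)=0$, a contradiction.
\end{proof}

\section{One direction regularity criteria at the endpoint}

We use three known results. The first two concern suitable weak solutions, that is, solutions satisfying the local energy inequality. Put
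\[
\Theta(x,t,\rho)=\rho^{-2}\iint_{\mathcal Q_\rho(x,t)}\left(|u|^3+|p|^{3/2}\right).
\]
\begin{enumerate}
\item[(F1)] There is $\epsilon_0>0$ with the following properties \cite{CKN,LS}, \cite[Lemma 2.2]{ESS}. If the force is bounded and $\liminf_{\rho\to0}\Theta(x,t,\rho)<\epsilon_0$, then $u$ is bounded in some $\mathcal Q_\rho(x,t)$. If the force vanishes and $\Theta(x,t,\rho)<\epsilon_0$, then $|\nabla^ku|\le C_k\rho^{-k-1}$ in $\mathcal Q_{\rho/2}(x,t)$ for all $k$.
\item[(F2)] If the force vanishes, the points $(x,t)$ for which $u$ is unbounded in every $\mathcal Q_\rho(x,t)$ form a set of zero one dimensional parabolic Hausdorff measure \cite{CKN,LS}. If $u$ is bounded in $\mathcal Q_\rho(x,t)$, all its spatial derivatives are bounded in $\mathcal Q_{\rho/2}(x,t)$ \cite{Serrin}.
\item[(F3)] Let $\omega,\nabla\omega,\nabla^2\omega,\partial_t\omega$ be bounded on $\mathcal O\times(t_1,t_2)$, with $|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)$. If $\mathcal O$ is a half-space and $\omega(t_2)=0$, then $\omega=0$. If $\mathcal O=\R^3$ and $\omega$ vanishes on a fixed ball at all times, then $\omega=0$ \cite[Theorems 5.1 and 4.1]{ESS}.
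\end{enumerate}

\begin{proposition}[Admissible flows are regular]\label{regular}
If $u$ is admissible and $x_0\in\R^3$, then $u$ is bounded in some $\mathcal Q_\rho(x_0,T)$.
\end{proposition}

\begin{proof}
Suppose not, so that $\liminf_{\rho\to0}\Theta(x_0,T,\rho)\ge\epsilon_0$. Extend $u$ to $t=T$ by weak continuity in $L^2$. Then \eqref{morrey} and \eqref{divform} hold at time $T$ as well. Put $e=v(x_0,T)$.

For a large fixed $A$, let $\mathcal K$ be the set of suitable weak solutions of \eqref{NSnu} on $\R^3\times(-\infty,0]$, with $\nu=1$ and $f=0$, which satisfy \eqref{morrey} and
\[
\iint_{\mathcal Q_\rho(x,0)}|\nabla U|^2\le A\rho,\qquad\|\partial_eU(t)\|_{3/2}\le A\qquad\text{for all }x,\rho,t.
\]
This set is invariant under spatial translation and scaling. It is compact for the convergence in Lemma \ref{compact}, which preserves the local energy inequality and the values of $\Theta$.

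\emph{Step 1: a solution that vanishes at the final time.} Rescale $u$ about $(x_0,R_n,T)$ with $R_n\to0$. By Theorem \ref{typeI}, Lemma \ref{compact} and \eqref{divform}, a subsequence converges to some $U\in\mathcal K$ with
\begin{equation}\label{nontrivial}
\Theta(0,0,\rho)\ge\epsilon_0\qquad\text{for all }\rho>0.
\end{equation}
The rescalings of the single function $\partial_j(v_ju)(T)\in L^{3/2}$ tend to zero in $L^{3/2}_{loc}$. Hence $\partial_eU(0)=0$, and \eqref{morrey} shows that $U(0)\in L^2(e^\perp)$. It follows that
\[
\int_{B_\rho}|\lambda U(\lambda x,0)|^2dx\le2\rho\int_{e^\perp\cap B_{\lambda\rho}}|U(0)|^2\longrightarrow0\qquad\text{as }\lambda\to0.
\]
A limit $W\in\mathcal K$ of $\lambda U(\lambda x,\lambda^2t)$ as $\lambda\to0$ therefore satisfies both \eqref{nontrivial} and $W(0)=0$.

\emph{Step 2: regularity at spatial infinity.} Let $|x_n|\to\infty$, and let $V\in\mathcal K$ be a limit of $W(x_n+\cdot,\cdot)$. Since $\partial_eW\in L^{3/2}(\R^3\times(-\tau,0))$ for every $\tau$, we have $\partial_eV=0$. The dissipation bound in $\mathcal K$, with $\rho\to\infty$, then gives $\int_{-\infty}^0\|\nabla V\|_{L^2(e^\perp)}^2dt<\infty$. By Lemma \ref{liouville}, $V$ vanishes, and so does its pressure. Thus $\Theta(x,0,4)\to0$ for $W$ as $|x|\to\infty$. By (F1) there is $L$ such that $W$ and all its spatial derivatives are bounded on $\{|x|>L\}\times(-1,0)$.

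\emph{Step 3: backward uniqueness.} On $\{x_1>L\}\times(-1,0)$, the vorticity of $W$ satisfies the hypotheses of (F3), and it vanishes at $t=0$. So it vanishes on this whole set. The singular points of $W$ with $-1<t<0$ lie in $|x|\le L$. By (F2), their times form a relatively closed null subset of $(-1,0)$. On any compact time interval that avoids this subset, $W$ and its spatial derivatives are bounded on $\R^3$, and the second part of (F3) shows that $\nabla\times W=0$. For almost every $t\in(-1,0)$, $W(t)$ is therefore harmonic, and hence zero by \eqref{morrey}. This contradicts \eqref{nontrivial} with $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onedir}]
Let $T=T_{max}$, and let $x_0\in\Omega$ be singular. Suppose that one of $Sv$, $v\times\omega$, $\partial_vu$ is bounded in $L^{3/2}(\Omega)$ for $t$ near $T$. We construct an admissible flow that equals $u$ near $x_0$, contradicting Proposition \ref{regular}.

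Rotate so that $v(x_0,T)=e_3$. Choose a closed ball $\overline B\subset\Omega$ centered at $x_0$, and $t_0\in(0,T)$ close to $T$, such that $|v-e_3|\le\frac14$ on $\overline B\times[t_0,T]$. Replace $v$ by $v/v_3$, and extend it to $\R^3$ by composing with the nearest point projection onto $\overline B$. The new field has the regularity required in Definition \ref{admissible}, and the assumed bound persists on $B$.

The singular points at time $T$ form a closed set of zero length, by (F2). So there is an open annulus $\mathcal A$ centered at $x_0$ whose closure lies in $B$ and contains none of them. Near $\overline{\mathcal A}$, all spatial derivatives of $u$ are bounded for $t_0\le t<T$. The same holds for $p=K*(u\otimes u)$, because the distant part of this integral is controlled by the energy. By the equation it also holds for $\partial_tu$.

Let $\eta$ be a smooth radial cutoff, equal to $1$ near $x_0$ and to $0$ outside $B$, with $\nabla\eta$ compactly supported in $\mathcal A$. Let $\mathcal B$ be the Bogovskii operator of $\mathcal A$ \cite[Section III.3]{Galdi}. This is a linear right inverse of the divergence on mean zero functions, which preserves $C_c^\infty(\mathcal A)$ and is bounded from $H_0^k$ to $H_0^{k+1}$. Since $\int u\cdot\nabla\eta=0$, we may set
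\[
\tilde u=\eta u-\mathcal B(u\cdot\nabla\eta).
\]
This field is smooth, divergence free, supported in $B$, and equal to $u$ inside the inner sphere of $\mathcal A$. With the pressure $\eta p$, it solves the Navier-Stokes equation with a force that is supported in $\mathcal A$ and bounded in every $H^k$. Applying the Leray projection $\mathbb P$ to the force, we obtain the first condition of Definition \ref{admissible}.

As $\nabla\tilde u$ is bounded on $\mathcal A$, the assumed $L^{3/2}$ bound holds for $\tilde u$ on all of $\R^3$. The strain and vorticity of $\tilde u$ satisfy
\[
2\tilde Sv=\nabla(\tilde u\cdot v)-\tilde u_j\nabla v_j+\partial_v\tilde u,\qquad v\times\tilde\omega=\nabla(\tilde u\cdot v)-\tilde u_j\nabla v_j-\partial_v\tilde u.
\]
The field $\tilde u$ is bounded in $L^{3/2}$, and $\mathbb P$ annihilates gradients. So in each of the three cases $\mathbb P\partial_v\tilde u$ is bounded in $L^{3/2}$. Finally,
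\[
\partial_v\tilde u=\mathbb P\partial_v\tilde u+[\partial_v,\mathbb P]\tilde u,\qquad\|[\partial_v,\mathbb P]\tilde u\|_{3/2}\le C\|\nabla v\|_\infty\|\tilde u\|_{3/2},
\]
by Calder\'on's theorem \cite{Calderon}. Thus $\tilde u$ is admissible, which is the desired contradiction.

The last assertion is the case $\Omega=\R^3$, $v=e_3$, provided a singular point exists. Finite energy gives $|u|^3+|p|^{3/2}\in L^1(\R^3\times(0,T))$, so (F1) bounds $u$ for large $|x|$ and $t$ near $T$. If there were no singular point, $u$ would be bounded near time $T$ and could be continued.
\end{proof}

\section{Flows with vanishing middle eigenvalue}

We close with a simple family of examples, which shows why both endpoint arguments involve a direction.

\begin{proposition}[Rigidly rotating spheres]
Let $a:(0,\infty)\to\R^3$ be smooth. Then $u(x)=a(|x|)\times x$ is divergence free and has $\lambda_2=0$ at every $x\ne0$.
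\end{proposition}

\begin{proof}
Put $n=x/|x|$ and $h=a'(|x|)\times x$. Then $S=\frac12(n\otimes h+h\otimes n)$ and $n\cdot h=0$, so the eigenvalues of $S$ are $-\frac12|h|$, $0$ and $\frac12|h|$.
\end{proof}

Take $a\in C_c^\infty(0,\infty)$ nonzero. All multiples and dilations of $u$ have $\lambda_2=0$ and share the same ratio $\|S\|_6/\|\nabla S\|_2$. So no condition on the size of $\lambda_2$ can replace coherence in Proposition \ref{sobolev}.

Next take $a(\rho)=\rho^{-2}e_3$. The resulting field $e_3\times x/|x|^2$ is scale invariant, satisfies \eqref{morrey}, and has $\lambda_2=0$. Thus the vanishing of $\lambda_2^+$ does not force a rescaled final time profile to vanish, as Step 1 of Proposition \ref{regular} requires. A proof of the full conjecture by backward uniqueness would have to exclude such profiles by other means.

\begin{thebibliography}{99}

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982).

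\bibitem{Calderon} A. P. Calder\'on, Commutators of singular integral operators, \emph{Proc. Nat. Acad. Sci. USA} 53 (1965).

\bibitem{CC} D. Chae and H.-J. Choe, Regularity of solutions to the Navier-Stokes equation, \emph{Electron. J. Differential Equations} (1999), no. 5.

\bibitem{CW} D. Chae and J. Wolf, On the Serrin-type condition on one velocity component for the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021).

\bibitem{CFZ} H. Chen, D. Fang and T. Zhang, Critical regularity criteria for Navier-Stokes equations in terms of one directional derivative of the velocity, arXiv:2007.10888.

\bibitem{CF} P. Constantin and C. Fefferman, Direction of vorticity and the problem of global regularity for the Navier-Stokes equations, \emph{Indiana Univ. Math. J.} 42 (1993).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).

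\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole Polytechnique, 1996--1997.

\bibitem{GM} Y. Giga and H. Miura, On vorticity directions near singularities for the Navier-Stokes flows with infinite energy, \emph{Comm. Math. Phys.} 303 (2011).

\bibitem{GXZ} M. Guo, S. Xiong and C. Zhao, A critical one-component regularity criteria for the three-dimensional Navier-Stokes equations, arXiv:2609.34637.

\bibitem{GuoO} Z. Guo and C.-J. O, Extension criterion involving the middle eigenvalue of the strain tensor on local strong solutions to the 3D Navier-Stokes equations, \emph{Appl. Math. Lett.} (2025).

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003).

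\bibitem{KZ} I. Kukavica and M. Ziane, Navier-Stokes equations with regularity in one direction, \emph{J. Math. Phys.} 48 (2007).

\bibitem{LS} O. A. Ladyzhenskaya and G. A. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 1 (1999).

\bibitem{LYZ} W. Luo, Z. Yin and P. Zheng, On the critical one components regularity for the 3-D Navier-Stokes system in $L^p_T(\dot B^{1/2+2/p}_{2,\infty})$ spaces, arXiv:2607.01587.

\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, \emph{Acta Math.} 188 (2002).

\bibitem{Miller} E. Miller, A regularity criterion for the Navier-Stokes equation involving only the middle eigenvalue of the strain tensor, \emph{Arch. Ration. Mech. Anal.} 235 (2020); arXiv:1710.05569.

\bibitem{MillerVort} E. Miller, A locally anisotropic regularity criterion for the Navier-Stokes equation in terms of vorticity, \emph{Proc. Amer. Math. Soc. Ser. B} 8 (2021).

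\bibitem{MillerSum} E. Miller, Navier-Stokes regularity criteria in sum spaces, arXiv:2007.02023.

\bibitem{Survey} E. Miller, A survey of geometric constraints on the blowup of solutions of the Navier-Stokes equation, arXiv:2111.00040.

\bibitem{NP1} J. Neustupa and P. Penel, Anisotropic and geometric criteria for interior regularity of weak solutions to the 3D Navier-Stokes equations, in \emph{Mathematical Fluid Mechanics}, Birkh\"auser, 2001.

\bibitem{NP2} J. Neustupa and P. Penel, Regularity of a weak solution to the Navier-Stokes equation in dependence on eigenvalues and eigenvectors of the rate of deformation tensor, in \emph{Trends in Partial Differential Equations of Mathematical Physics}, Birkh\"auser, 2005.

\bibitem{Seregin} G. Seregin, Remarks on Type II blowups of solutions to the Navier-Stokes equations, \emph{Commun. Pure Appl. Anal.} 23 (2024).

\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier-Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962).

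\bibitem{Skalak} Z. Skal\'ak, The end-point regularity criterion for the Navier-Stokes equations in terms of $\partial_3u$, \emph{Nonlinear Anal. Real World Appl.} 55 (2020).

\bibitem{SkalakVort} Z. Skal\'ak, Locally space-time anisotropic regularity criteria for the Navier-Stokes equations in terms of two vorticity components, \emph{J. Math. Fluid Mech.} 23 (2021).

\end{thebibliography}

\end{document}
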